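\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\co}{\mathcal O}
\newcommand{\cc}{\mathcal C}
\newcommand{\cu}{\mathcal U}
\newcommand{\cl}{\mathcal L}
\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}

\begin{document}
\title{The completion of the Gromov-Hausdorff space of C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $2\le p\le\infty$, the space of Lip-normed unital C$^*$-algebras with Kerr's distance $\dist_p$ is shown to be homeomorphic to $\ell^2(\kappa)\times c_0$. Here $c_0$ has the topology of pointwise convergence, and $\kappa$ is countable for finite $p$ and the continuum for $p=\infty$. The homeomorphism extends to one from the completion, which consists of all Lip-normed operator systems, onto $\ell^2(\kappa)\times\br^\bn$. In particular, the incompleteness found by Guido and Isola persists for every metric with the same topology, even locally.

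We also characterise the Cauchy sequences which converge to a C$^*$-algebra, whether or not its product is inherited, a problem left open by Guido and Isola.
\end{abstract}

\section{Introduction}

This paper determines how far the space of Lip-normed C$^*$-algebras is from being complete for the matricial quantum Gromov-Hausdorff distances.

Rieffel's quantum Gromov-Hausdorff distance \cite{Ri2} compares state spaces, so it only sees the order-unit space underlying a C$^*$-algebra. Kerr \cite{Ke} replaced states by unital completely positive (u.c.p.) maps into $M_p$. For $2\le p\le\infty$ his distances $\dist_p$ separate Lip-normed C$^*$-algebras up to $^*$-isomorphism. Write $\cc_p$ for the resulting metric space, and $\co_p$ for the corresponding space of operator systems.

Guido and Isola \cite{GI} proved that $\cc_p$ is not complete. They also found a convergent sequence whose limit does not inherit its product from the approximating algebras. They characterised the sequences for which the product is inherited, and left open the characterisation of those whose limit admits a C$^*$-product at all. Kerr and Li \cite{KL} showed that the $\dist_\infty$-closure of the matrix algebras consists of the $1$-exact operator systems, which provides many more non-convergent Cauchy sequences, and they described the generic element of that closure. Completeness holds for $\co_\infty$ \cite{GI,KL}. For C$^*$-algebras it has been obtained by imposing a uniform Leibniz condition or by changing the distance \cite{Ke,GI,La}.

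These results do not say whether the incompleteness is due to the metric or to its topology. We show that it is due to the topology, which we identify. The completion of $\cc_p$ is $\co_p$, and there is a homeomorphism of pairs
\[
(\co_p,\cc_p)\cong\bigl(\ell^2(\kappa_p)\times\br^\bn,\ \ell^2(\kappa_p)\times c_0\bigr),
\qquad 2\le p\le\infty,
\]
where $\kappa_p=\aleph_0$ for finite $p$ and $\kappa_\infty=\mathfrak c=2^{\aleph_0}$ (Theorem \ref{main}). The space $\cc_p$ is meagre in itself, so no nonempty open subset of it has a compatible complete metric. Its exact Borel class in the completion is $F_{\sigma\delta}$. Non-inherited convergence, too, occurs at every point other than $\bc$.

The characterisation problem is solved in Theorem \ref{criterion}. The solution rests on the following fact: for $p\ge3$, an operator system is $p$-order isomorphic to a C$^*$-algebra exactly when Schur complements of $p\times p$ matrices exist in it, in the sense of order. Other characterisations of C$^*$-algebras among operator systems are due to Blecher and Neal \cite{BN} and to Tiersma \cite{Ti}, and the recovery of products from positive $3\times3$ matrices goes back to Walter \cite{Wa}. Closest to our Borel estimate is the theorem of Goldbring and Sinclair \cite{GS} that C$^*$-algebras are $\forall\exists\forall$-axiomatisable among operator systems, but neither $\forall\exists$- nor $\exists\forall$-axiomatisable.

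The topological part has a classical precedent in Ishiki's theorem \cite{Is} that the Gromov-Hausdorff space is homeomorphic to $\ell^2$. To prove that $\co_p$ is an absolute retract we follow his strategy: canonical measures, spectral coordinates, and an orbit space for a product of orthogonal groups. Matrix ranges allow us to carry it out for operator systems, including the nonseparable case $p=\infty$. The position of $\cc_p$ in $\co_p$ is then determined by two deformations, built in subsections \ref{first} and \ref{second}, and by the method of absorbing sets \cite{BM,DMM}.

Finally, part of the argument applies to $p=1$. It shows that Rieffel's space of compact quantum metric spaces is homeomorphic to $\ell^2$.

\section{Operator systems}

This section fixes the setting and proves that $\co_p$ is an absolute retract (AR) for metrizable spaces. Here $1\le p\le\infty$.

\subsection{Lip-balls and distances}

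Operator systems are norm complete, and their inclusions are unital complete order embeddings. An $\infty$-order isomorphism is a complete order isomorphism. We write $UCP_k(X)$ for the u.c.p.\ maps $X\to M_k$, $S(X)$ for the states, $\lambda(x)$ for the maximum of the spectrum of a self-adjoint $x$, and $d_H$ for Hausdorff distance.

As in \cite{Ke,KL}, a Lip-seminorm $L$ is defined on the self-adjoint part $X_{sa}$. It is densely finite, lower semicontinuous, and vanishes exactly on $\br1$, and its ball $E(X)=\{L\le1\}$ is compact modulo $\br1$ (cf.\ \cite{Ri1}). It gives the metric $\rho_L(\f,\psi)=\sup_{L(x)\le1}\|\f(x)-\psi(x)\|$ on $UCP_k(X)$. For finite $p$, $\dist_p(X,Y)$ is the infimum of the $\rho_L$-Hausdorff distance between $UCP_p(X)$ and $UCP_p(Y)$, over the Lip-seminorms $L$ on $X\oplus Y$ inducing the given ones. For $\dist_\infty$ one takes the supremum over $p$ before the infimum.

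By \cite{Ke}, $\dist_p(X,Y)=0$ if and only if there is a unital $p$-order isomorphism preserving the seminorms. Let $\co_p$ be the metric space of the resulting classes, and $\cc_p$ the set of classes containing a unital C$^*$-algebra. The space $\co_1$ is Rieffel's. We use three facts from \cite{KL}:
\begin{itemize}
\item $\co_\infty$ is complete (see also \cite{GI});
\item $\dist_\infty(X,Y)=\inf d_H(E(X),E(Y))$, over all inclusions of $X$ and $Y$ in a common operator system (Theorem 3.7 there);
\item two operator systems containing $X$ embed in a third one, compatibly on $X$ (Corollary 2.7 there).
\end{itemize}

For a nonempty compact $K\subset Z_{sa}$, let $\gen K$ be the closed span of $K\cup\{1\}$, with Lip-ball $\br1+\overline{\rm conv}(K\cup-K)$. Then
\begin{equation}\label{haus}
\dist_\infty(\gen K,\gen{K'})\le d_H(K,K').
\end{equation}
Call $x$ \emph{centred} if $\lambda(x)=\lambda(-x)$. The radius $R(X)$ is the largest norm of a centred element of $E(X)$. Let $D(X)$ be the closed convex hull of these elements and $\pm1$. It is compact and symmetric, its multiples have dense union in $X_{sa}$, and $X=\gen{D(X)}$.

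\begin{Lemma}\label{realise}
$X_j\to X$ in $\co_\infty$ if and only if $X$ and all $X_j$ can be included in one operator system $Z$ so that $d_H(D(X_j),D(X))\to0$.
\end{Lemma}
\begin{proof}
Sufficiency is \eqref{haus}. Conversely, include $X$ and $X_j$ in $Z_j$ so that $d_H(E(X_j),E(X))\to0$. Amalgamate the $Z_j$ successively over $X$ and take the inductive limit. The centring map $x\mapsto x-\frac12(\lambda(x)-\lambda(-x))$ is $2$-Lipschitz, so the sets $D(X_j)$ converge to $D(X)$.
\end{proof}

In this situation we write $X_j\to X$ \emph{in $Z$}. It follows that the radius and the rescaling $(X,t)\mapsto\gen{tD(X)}$ are continuous.

Suppose $X$ and $Y$ are embedded in products of matrix algebras by two families of u.c.p.\ maps. Let $\Gamma$ be a set of pairs $(\f,\psi)$ of maps with the same target, one from each family, in which every member of both families occurs. Then $X$ and $Y$ both embed in the product of the targets over $\Gamma$. We call this \emph{gluing along $\Gamma$}.

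Let $X^{(p)}$ be the image of $X$ in $\prod_k\ell^\infty(UCP_k(X),M_k)$, where $k$ runs over the positive integers $\le p$, with the same seminorm. For these $k$ we have $UCP_k(X^{(p)})=UCP_k(X)$, so $X\to X^{(p)}$ is a $p$-order isomorphism. For finite $p$ the factor $k=p$ suffices, the other maps being compressions.

\begin{Lemma}\label{retract}
We have $\dist_p(X,Y)=\dist_\infty(X^{(p)},Y^{(p)})$. Hence $\co_p$ is isometric to a retract of $\co_\infty$, and is complete. Its weight is at most $\kappa_p$.
\end{Lemma}
\begin{proof}
Let $p$ be finite. Since $\dist_p(X,Y)=\dist_p(X^{(p)},Y^{(p)})$, the inequality $\le$ is clear. Take $L$ on $X\oplus Y$ witnessing $\dist_p(X,Y)<\delta$, and glue along $\{(\f,\psi):\rho_L(\f,\psi)<\delta\}$. If $L_X(x)<1$, there is $y$ with $L(x,y)\le1$. Then $y\in E(Y)$, and $\|x-y\|\le\delta$ in the glued system. By symmetry $\dist_\infty(X^{(p)},Y^{(p)})\le\delta$. Thus $X\mapsto X^{(p)}$ is an idempotent $1$-Lipschitz map of $\co_\infty$, with range isometric to $\co_p$.

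The systems $\gen{\{x_1,\dots,x_n\}}$ are dense. By gluing, the $\dist_p$-distance between two of them is at most the Hausdorff distance between their compact matrix ranges $\{(\f(x_i))_i:\f\in UCP_p\}\subset M_p^n$. So $\co_p$ is separable. Finally, $\co_\infty$ has at most $\mathfrak c$ points, since each is $\gen K$ for a compact $K\subset B(\ell^2)$.
\end{proof}

A continuous construction on $\co_\infty$ therefore induces one on $\co_p$: apply it to the representative $X^{(p)}$ and take the class of the result.

\subsection{Canonical measures, states and frames}

The next lemma is due to Ishiki \cite{Is}. We include a different proof, whose strictly convex functional imitates Deville's device in renorming theory \cite{DGZ}.

\begin{Lemma}\label{measure}
One can assign to each nonempty compact metric space $M$ a probability measure $\mu_M$ of full support, compatibly with surjective isometries, so that $\mu_{M_j}\to\mu_M$ weakly whenever $d_H(M_j,M)\to0$ inside a compact metric space $N$.
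\end{Lemma}
\begin{proof}
Let $\cl(M)$ be the compact set of $1$-Lipschitz functions $M\to[0,1]$. For $f\in\cl(M)^k$ put $e(f)=\max_{g\in\cl(M)}\min_i\|g-f_i\|_\infty$. For probability measures $\mu$ and $l\in\bn$ define
\begin{align*}
F(\mu)&=\sum_{k\ge1}2^{-k}\max_{f\in\cl(M)^k}\Bigl(\frac1k\sum_{i=1}^k\mu(f_i)^2-k\,e(f)\Bigr),\\
H_l(\mu)&=\min_{x\in M}\int(1/l-d(x,y))_+\,d\mu(y).
\end{align*}
Both are continuous, $F$ is convex and $H_l$ is concave.

In fact $F$ is strictly convex. If $F(\frac{\mu+\nu}2)=\frac12(F(\mu)+F(\nu))$, the same equality holds for each term. A maximiser $f$ for the $k$-th term at $\frac{\mu+\nu}2$ must then satisfy $\mu(f_i)=\nu(f_i)$ for all $i$. So $|\mu(g)-\nu(g)|\le2e(f)$ on $\cl(M)$. Since $e(f)\le\min_{\cl(M)^k}e+1/k\to0$, we get $\mu=\nu$.

Let $\mu_{l,n}$ be the unique minimiser of $F-nH_l$, and put $\mu_M=\sum_{l,n\ge1}2^{-l-n}\mu_{l,n}$. As $F$ is bounded and $\max H_l>0$, we have $H_l(\mu_{l,n})>0$ for large $n$. Hence $\mu_M$ has full support.

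For continuity, note that $\cl(M_j)$ and $\cl(M)$ consist of the restrictions of $\cl(N)$, and that the two values of $e(f)$, for $f\in\cl(N)^k$, differ by at most $2d_H(M_j,M)$. So the values of $F$ and $H_l$ converge along every weakly convergent sequence of probability measures on the $M_j$. Every probability measure on $M$ is the limit of such a sequence. Therefore cluster points of minimisers are minimisers, and uniqueness concludes the proof.
\end{proof}

Write $\mu_X$ for the measure assigned to $D(X)$.

\begin{Lemma}\label{state}
Each $X$ has a canonical state $\f_X$ such that $\f_{X_j}(x_j)\to\f_X(x)$ whenever $X_j\to X$ in $Z$ and $D(X_j)\ni x_j\to x$.
\end{Lemma}
\begin{proof}
Let $\f_X$ minimise $\int\f(x)^2d\mu_X(x)$ over $S(X)$. This functional is continuous, and strictly convex by full support. Extend the $\f_{X_j}$ to states of $Z$; they minimise the corresponding functionals over $S(Z)$. A weak$^*$ convergent subnet converges uniformly on the compact set $D(X)\cup\bigcup_jD(X_j)$. By Lemma \ref{measure} its limit minimises the functional of $X$, so restricts to $\f_X$.
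\end{proof}

Let $W$ be the real Hilbert sum $\bigoplus_{n\ge1}\br^n$, with coordinate projections $P_n$. The compact metrizable group $G=\prod_nO(n)$ acts on it.

\begin{Lemma}\label{frame}
Each $X$ has a canonical $G$-orbit of compact linear maps $v:W\to X_{sa}$ with dense range, called \emph{frames}, with the following property. If $X_j\to X$ in $Z$ and $v$ is a frame of $X$, there are frames $v_j$ of $X_j$ with $\|v_j-v\|\to0$.
\end{Lemma}
\begin{proof}
Put $\mu=\mu_X$, and let $T$ be the compact operator on the real space $L^2(\mu)$ with kernel $\exp\int\|x-z\|\,\|y-z\|\,d\mu(z)$. Expanding the exponential gives
\[
(Tf,f)=\sum_{n\ge0}\frac1{n!}\int\Bigl(\int f(x)\prod_{i=1}^n\|x-z_i\|\,d\mu(x)\Bigr)^2d\mu^n(z).
\]
If this vanishes, then by full support $f$ is orthogonal to the unital algebra generated by the functions $\|\cdot-z\|$, so $f=0$ by Stone-Weierstrass. Thus $T$ is positive and injective. As $D(X)$ is infinite, $T$ has eigenvalues $\sigma_1\ge\sigma_2\ge\dots>0$ tending to $0$.

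The map $b:L^2(\mu)\to X_{sa}$, $bf=\int f(x)x\,d\mu(x)$, has dense range, since each point of $D(X)$ is a limit of averages over small balls. A frame is a map
\[
v=\sum_n(\sigma_n-\sigma_{n+1})\,bJ_nP_n,
\]
where, whenever $\sigma_n>\sigma_{n+1}$, $J_n$ is an isometry of $\br^n$ onto the span of the first $n$ eigenvectors. The other terms are zero. The tail after $n$ has norm at most $\sigma_{n+1}\|b\|$. So frames are compact, have dense range, and form one $G$-orbit.

Let $X_j\to X$ in $Z$. By Skorokhod's representation theorem there are random variables $\xi_j\to\xi$ a.s.\ on a probability space $\Omega$, with laws $\mu_{X_j}$ and $\mu$. Embed the $L^2$ spaces in $L^2(\Omega)$ by composition, and extend the operators by zero on the orthogonal complements. The kernels converge boundedly a.e., so $T_j\to T$ in norm. Also $b_jf=\mathbb E(f\xi_j)$, so $b_j\to b$ in norm. Hence the eigenvalues converge. When $\sigma_n>\sigma_{n+1}$, the projections onto the first $n$ eigenvectors converge in norm, and we can choose isometries converging to $J_n$. For the other $n$ the coefficients tend to $0$. The tail estimate gives $v_j\to v$.
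\end{proof}

\subsection{The absolute retract property}

We need two classical results. If a compact metrizable group $G$ acts on a metrizable equivariant absolute extensor $P$, then $P/G$ is an AR (Antonyan \cite[Theorem 8]{An}). A metrizable space is an absolute neighbourhood retract (ANR) if, for every open cover $\cu$, its identity is $\cu$-homotopic to a map factoring through an ANR (Hanner, see \cite[Chapter IV]{Hu}).

\begin{Thm}\label{AR}
$\co_p$ is an AR for $1\le p\le\infty$.
\end{Thm}
\begin{proof}
By Lemma \ref{retract} we may take $p=\infty$.

\emph{The model.} Consider the uniformly bounded sequences $C=(C_k)_{k\ge0}$ of nonempty norm-compact convex sets, where $C_0\subset W$ and $C_k\subset B(W,(M_k)_{sa})$ for $k\ge1$. Give them the complete metric $\sup_kd_H(C_k,C_k')$. Support functions identify this space with a closed convex subset of a Banach space. The action $gC=(gC_0,C_1g^{-1},C_2g^{-1},\dots)$ is then by linear isometries.

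Let $P$ consist of the $C$ for which $g\mapsto gC$ is continuous. It is closed, convex and invariant, and the action on it is jointly continuous. An equivariant map into $P$ from a closed invariant subset of a metrizable $G$-space has a continuous extension $F$, by Dugundji's theorem. Then $z\mapsto\int_Gg^{-1}F(gz)\,dg$ is an equivariant extension. So $P/G$ is an AR.

For $C\in P$ define $u:W\to\prod_{k\ge1}\ell^\infty(C_k,M_k)$ by $u(w)=(\omega(w))_\omega$, and put $\beta(C)=\gen{u(C_0)}$. This is $G$-invariant. If $C,C'$ are bounded by $\rho$ and at distance less than $\delta$, gluing along the pairs with $\|\omega-\omega'\|<\delta$ gives $\dist_\infty(\beta(C),\beta(C'))\le2\rho\delta$. So $\beta:P/G\to\co_\infty$ is continuous.

\emph{The approximation.} Given a frame $v$ of $X$, $x\in D(X)$ and $t>0$, let $c(v,x,t)$ be the minimiser of $\|vw-x\|+t\|w\|^2$ over $w\in W$. By strong convexity it is unique and depends continuously on $(v,x,t)$. Put
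\[
C_0=\overline{\rm conv}\{c(v,x,t):x\in D(X)\},\qquad C_k=\{\f\circ v:\f\in UCP_k(X)\}.
\]
Since $v$ is compact, the $C_k$ are compact and $g\mapsto vg^{-1}$ is norm continuous, so $C\in P$. Its orbit $\alpha(X,t)$ does not depend on the frame. By Arveson's extension theorem, $\f$ may equally run over $UCP_k(Z)$ for any $Z\supset X$. Lemmas \ref{realise} and \ref{frame} therefore show that $\alpha:\co_\infty\times(0,1]\to P/G$ is continuous.

Since $X^{(\infty)}=X$, we have $\beta\alpha(X,t)=\gen{v(C_0)}$, and thus
\[
\dist_\infty(\beta\alpha(X,t),X)\le\max_{x\in D(X)}\|v\,c(v,x,t)-x\|.
\]
Suppose $X_j\to X$ in $Z$, $v_j\to v$, $D(X_j)\ni x_j\to x$ and $t_j\to0$. For every $w\in W$, minimality gives
\[
\limsup_j\|v_jc(v_j,x_j,t_j)-x_j\|\le\|vw-x\|,
\]
and the right side can be made arbitrarily small. Hence $h(X,t)=\beta\alpha(X,t)$, $h(X,0)=X$, is continuous on $\co_\infty\times[0,1]$.

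Given an open cover, a partition of unity yields a continuous $\tau:\co_\infty\to(0,1]$ such that each $h(\{X\}\times[0,\tau(X)])$ lies in a member of the cover. By Hanner's theorem $\co_\infty$ is an ANR. It is contractible because $h(\cdot,1)$ factors through $P/G$, so it is an AR.
\end{proof}

\section{C$^*$-algebras}

\subsection{The completion}

For a Cauchy sequence of Lip-normed C$^*$-algebras with limit different from $\bc$, the Lip-ultraproduct of \cite{GI} is the closed span, in the C$^*$-ultraproduct, of the sequences bounded both in norm and in Lip-seminorm. The limit \emph{inherits} the C$^*$-structure if this span is a subalgebra for some free ultrafilter. Our main result is the following; its proof ends in Section \ref{top}.

\begin{Thm}\label{main}
Let $2\le p\le\infty$.
\begin{itemize}
\item[$(i)$] $\co_p$ is the completion of $\cc_p$. There is a homeomorphism of $\co_p$ onto $\ell^2(\kappa_p)\times\br^\bn$ which maps $\cc_p$ onto $\ell^2(\kappa_p)\times c_0$.
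\item[$(ii)$] $\cc_p$ is $F_{\sigma\delta}$ but not $G_{\delta\sigma}$ in $\co_p$. It is meagre in itself, so no nonempty open subset of $\cc_p$ is completely metrizable.
\item[$(iii)$] Every Lip-normed unital C$^*$-algebra other than $\bc$ is the $\dist_\infty$-limit of a sequence of Lip-normed C$^*$-algebras from which it does not inherit the C$^*$-structure.
\end{itemize}
Moreover, $\co_1$ is homeomorphic to $\ell^2$.
\end{Thm}

\subsection{Limits which admit a product}

Let $X$ be an operator system inside a C$^*$-algebra. Write $a\gg0$ if $a\ge\delta1$ for some $\delta>0$. For $a\gg0$ in $X$, a row $x\in X^m$ and $z\in M_m(X)_{sa}$,
\begin{equation}\label{schur}
z\ge x^*a^{-1}x\iff\begin{pmatrix}a&x\\x^*&z\end{pmatrix}\ge0.
\end{equation}
Let $Q(a,x)$ be the least such $z$, if there is one. For $y\in M_m(X)_{sa}$ put
\begin{equation}\label{Delta}
\Delta(a,x,y)=\sup_{z\in M_m(X)_{sa}}\bigl|\lambda(x^*a^{-1}x+z)-\lambda(y+z)\bigr|.
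\end{equation}
By \eqref{schur}, $Q$ and $\lambda(x^*a^{-1}x+z)$ depend only on the $(m+1)$-order structure of $X$. Clearly $\Delta$ is continuous, and $\Delta(a,x,y)=0$ if and only if $y=Q(a,x)$. Since $\sup_z|\lambda(y+z)-\lambda(y'+z)|=\|y-y'\|$, we have
\[
\|y-y'\|\le\Delta(a,x,y)+\Delta(a',x',y')+\|x^*a^{-1}x-x'^*a'^{-1}x'\|.
\]
Hence $Q(a,x)$ exists if and only if $\inf_y\Delta(a,x,y)=0$, and in that case
\begin{equation}\label{distQ}
\Delta(a,x,y)=\|y-Q(a,x)\|.
\end{equation}
It also follows that $Q$ is continuous and that its domain is closed in $\{a\gg0\}\times X^m$. Further, $Q(ta,cx)=t^{-1}|c|^2Q(a,x)$ for $t>0$, $c\in\bc$, and $Q$ is decreasing in $a$. If $Q(a,(x,0))$ exists, its upper left corner is $Q(a,x)$.

When $Q$ is everywhere defined for $m=1$, write $q_a=Q(a,\cdot)$, $q=q_1$ and
\[
x\cdot y=\frac14\sum_{j=0}^3i^{-j}q(x^*+i^jy),\qquad x,y\in X.
\]

\begin{Prop}\label{algebra}
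For $3\le p\le\infty$, $X$ is unitally $p$-order isomorphic to a C$^*$-algebra if and only if $Q(a,x)$ exists for all $a\gg0$ and all rows $x$ of length less than $p$. For $p=2$ the same holds if one adds the relations
\begin{equation}\label{rel}
\begin{aligned}
(x+y)\cdot w&=x\cdot w+y\cdot w,&\qquad \|x\cdot y\|&\le\|x\|\,\|y\|,\\
(x\cdot y)\cdot w&=x\cdot(y\cdot w),& q_a(a\cdot x)&=x^*\cdot(a\cdot x).
\end{aligned}
\end{equation}
\end{Prop}
\begin{proof}
Necessity is clear. Assume that $Q$ exists. For $c\in\bc$ we have $q(cx)=|c|^2q(x)$ and $q(x+c)=q(x)+\bar cx+cx^*+|c|^2$. These give
\[
1\cdot y=y,\quad (x\cdot y)^*=y^*\cdot x^*,\quad x\cdot(iy)=i(x\cdot y),\quad x^*\cdot x=q(x).
\]
Also $x^*x\le q(x)\le\|x\|^2$, so $\|q(x)\|=\|x\|^2$. As the product is continuous, the first three relations in \eqref{rel} (all but the one involving $a$) make $(X,\cdot)$ a C$^*$-algebra $A$. It has the same norm, unit and involution as $X$, hence the same positive cone. The fourth relation then says that $q_a(x)=x^*\cdot a^{-1}\cdot x$, with the inverse taken in $A$.

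We show that \eqref{rel} is automatic for $p\ge3$. The identity $Q(a,x\gamma)=\gamma^*Q(a,x)\gamma$ holds for invertible $\gamma\in M_m$, hence for all $\gamma\in M_m$ by continuity. Thus $q_a(x\xi)=\xi^*Q(a,x)\xi$ for $\xi\in\bc^m$. Taking $m=2$, we see that $q_a$ satisfies the parallelogram law. Its polarisation $(x|y)_a$ is therefore sesquilinear, and
\begin{equation}\label{gram}
Q(a,x)=\bigl((x_i|x_j)_a\bigr)_{i,j},\qquad (x|y)_1=x^*\cdot y.
\end{equation}
So the product is bilinear. It is submultiplicative because $Q(1,(x^*,y))\ge0$.

For $\|x\|<1$ consider
\[
\begin{pmatrix}1&x&y\\x^*&1&w\\y^*&w^*&c\end{pmatrix}.
\]
We compute the least $c$ making this matrix positive in two ways, eliminating first the first row and column, or first the second. By \eqref{gram} we obtain
\begin{equation}\label{twoways}
q(y)+q_{1-q(x)}(w-x^*\cdot y)=q(w)+q_{1-q(x^*)}(y-x\cdot w).
\end{equation}
Replace $x$ by $tx$, with $t$ real and small. We have $q\le q_{1-q(tx)}\le(1-t^2\|x\|^2)^{-1}q$, and likewise for $x^*$. The terms of first order in $t$ thus give
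\[
\operatorname{Re}\bigl(w^*\cdot(x^*\cdot y)\bigr)=\operatorname{Re}\bigl((w^*\cdot x^*)\cdot y\bigr).
\]
Replacing $y$ by $iy$ yields associativity, so $A$ is a C$^*$-algebra. If $0\ll a\le1$, write $a=1-h\cdot h$ with $h=h^*$ and $\|h\|<1$. For $x=h$, $w=0$, equation \eqref{twoways} reads $q_a(y)=q(y)+q_a(h\cdot y)$. Iterating, $q_a(y)=\sum_{j\ge0}y^*\cdot h^{2j}\cdot y=y^*\cdot a^{-1}\cdot y$, with powers taken in $A$.

In all cases, $Q(a,x)$ is now $x^*a^{-1}x$ computed in $A$, for every row of length less than $p$. By \eqref{schur} and induction on $n\le p$, a self-adjoint $n\times n$ matrix with first entry $\gg0$ is positive over $X$ if and only if it is positive over $A$. Adding $\delta1$ and letting $\delta\to0$ removes the restriction on the first entry.
\end{proof}

Now let $X$ be Lip-normed and $D=D(X)$. Let $D_m$ be the set of self-adjoint $m\times m$ matrices with entries in $D+iD$. Define $\Delta_s$ by restricting $z$ to $sD_m$ in \eqref{Delta}. Put $\tilde h=h+(1+\|h\|)1$; every $a\gg0$ is a positive multiple of some $\tilde h$, $h\in X_{sa}$. For $p\ge3$, $k,r,s\in\bn$ and $m=\min(k,p-1)$, set
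\[
\eps_X(k,r,s)=\max_{h\in kD,\ x\in(D+iD)^m}\ \min_{y\in rD_m}\Delta_s(\tilde h,x,y).
\]

For $p=2$ we build \eqref{rel} into the definition. Evaluating first $q_a(x)$ and then all terms of \eqref{rel}, with $a=\tilde h$, uses $Q$ a fixed number $N$ of times. Replace the result of the $j$-th use by a self-adjoint unknown $u_j$. Its arguments become $a_j\in\{1,\tilde h\}$ and a fixed linear combination $x_j$ of $\tilde h,x,y,w$, their adjoints, and $u_1,\dots,u_{j-1}$. Let ${\rm err}$ be the sum of the resulting errors in \eqref{rel}: the norm of the difference for each equation, and the positive part of the excess for the inequality. Set
\[
\eps_X(k,r,s)=\max_{h\in kD,\ x,y,w\in k(D+iD)}\ \min_{u\in(rD)^N}\Bigl({\rm err}+\sum_{j=1}^N\Delta_s(a_j,x_j,u_j)\Bigr).
\]

\begin{Thm}\label{criterion}
Let $2\le p\le\infty$. A $\dist_p$-Cauchy sequence $(A_n)$ of Lip-normed unital C$^*$-algebras converges to a C$^*$-algebra if and only if
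\begin{equation}\label{crit}
\lim_{r\to\infty}\ \lim_{s\to\infty}\ \lim_{n\to\infty}\eps_{A_n}(k,r,s)=0\qquad\text{for every }k.
\end{equation}
Moreover, $\cc_p$ is $F_{\sigma\delta}$ in $\co_p$.
\end{Thm}
\begin{proof}
The function $X\mapsto\eps_X(k,r,s)$ is obtained from a continuous expression by taking maxima and minima over compact sets built from $D(X)$. By Lemma \ref{realise} it is continuous on $\co_\infty$. It depends only on the class in $\co_p$, so it is continuous there by Lemma \ref{retract}. It decreases in $r$ and increases in $s$. Both assertions will therefore follow from
\begin{equation}\label{Fsd}
\cc_p=\bigcap_{k,l}\bigcup_r\bigcap_s\{X:\eps_X(k,r,s)\le1/l\}.
\end{equation}

By Dini's theorem, $\Delta_s\to\Delta$ uniformly on compact sets. So $\lim_s\eps_X(k,r,s)$ is given by the same formula with $\Delta$ in place of $\Delta_s$. If $X$ is a C$^*$-algebra, the values of $Q$ required for a fixed $k$ form a compact set. They are uniformly approximated from $rD_m$ as $r\to\infty$, so $X$ belongs to the right side of \eqref{Fsd}.

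Conversely, let $X$ belong to the right side. Then $\inf_y\Delta(\tilde h,x,y)=0$ for all the tested $h,x$. By homogeneity, passage to corners and closedness of the domain, $Q$ exists for all $a\gg0$ and all rows of length less than $p$. When $p=2$, \eqref{distQ} shows inductively that the minimising $u_j$ converge to the true values of $Q$ as $r\to\infty$. So \eqref{rel} holds on a dense set, hence everywhere. Proposition \ref{algebra} gives $X\in\cc_p$.
\end{proof}

\begin{rem}
In a C$^*$-algebra, $\Delta(a,x,y)=\|x^*a^{-1}x-y\|$. Letting $s\to\infty$ \emph{before} $n\to\infty$ thus gives a variant of the function $\eps(r)$ by which inheritance is characterised in \cite{GI}. Existence of a product corresponds to the other order of limits. The additional limit is needed: a criterion $\lim_r\lim_n\eta_{A_n}(r)=0$, with $\eta_X(r)\ge0$ continuous on $\co_p$ and decreasing in $r$, would make $\cc_p$ a $G_\delta$, contrary to Theorem \ref{main}. We do not know whether \eqref{rel} is also redundant for $p=2$.
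\end{rem}

\subsection{First deformation: adjoining the state space}\label{first}

Let $D\ni1$ be a compact set of self-adjoint elements in a C$^*$-algebra, with largest norm $\rho$. Let $\Pi(D)$ consist of $0$, $1$ and the real and imaginary parts of all $(2\rho)^{-n}x_1\cdots x_n$ with $x_i\in D$. This is a compact subset of the unit ball, with dense span in $C^*(D)$, and it depends continuously on $D$.

Write $\hat x\in C(S(X))$ for the affine function given by $x\in X$. For $t\in[0,1]$ put
\[
\Theta(X,t)=\bigl\langle\{(x,\hat x):x\in D(X)\}\cup\bigl(0\oplus t\,\Pi(\widehat{D(X)})\bigr)\bigr\rangle.
\]
For $t>0$ its underlying system is $X\oplus C(S(X))$. By \eqref{haus}, $\dist_\infty(\Theta(X,t),X)\le t$. An inclusion $X\subset Z$ induces $C(S(X))\subset C(S(Z))$, so $\Theta$ is continuous by Lemma \ref{realise}. Every element of the Lip-ball of $\Theta(X,t)$ has the form
\begin{equation}\label{nearaffine}
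(x,f)\quad\text{with}\quad\|f-\hat x\|\le t.
\end{equation}
For states $\f_+,\f_-$ we shall use the functional
\[
\ell(f)=\tfrac12\bigl(f(\f_+)+f(\f_-)\bigr)-f\bigl(\tfrac12(\f_++\f_-)\bigr).
\]
It has norm at most $2$ and vanishes on affine functions.

\begin{proof}[Proof of Theorem \ref{main} $(iii)$]
The C$^*$-algebras $\Theta(A,1/n)$ converge to $A$. Choose $x\in D(A)$ and states with $\f_+(x)\ne\f_-(x)$. The constant sequence $(x,\hat x)$ lies in every Lip-ultraproduct. By \eqref{nearaffine}, the ultralimit of $\ell$ on second components vanishes on the Lip-ultraproduct. But $\ell(\hat x^2)>0$, so the square of $(x,\hat x)$ lies outside it.
\end{proof}

Approximation of maps will always be with respect to arbitrary open covers of the target. In a metric space, a self-map is close to the identity in this sense if it moves each $z$ by at most $\omega(z)$, for a suitable continuous $\omega>0$. A closed set is a \emph{$Z$-set} if the identity can be approximated by maps which miss it. Such sets are nowhere dense.

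\begin{Prop}\label{Zset}
For $2\le p\le\infty$, $\cc_p$ is contained in a countable union of $Z$-sets of $\co_p$.
\end{Prop}
\begin{proof}
Put $N_0=\{\bc\}$. For $r\in\bn$, let $N_r$ be the closed set of those $X$ with $R(X)\ge1/r$ and
\[
\max_{x\in D(X)}\ \min_{y\in rD(X)}\Delta_s(1,x,y)\le R(X)^2/4\qquad\text{for all }s.
\]
In a C$^*$-algebra the squares of the elements of $D(X)$ form a compact set, so the $N_r$ cover $\cc_p$. For $t>0$, $\Theta(X,t)\notin N_0$. It suffices to prove that $\Theta(X,t)\notin N_r$ for $0<t<1/(12r^3)$, since we can then use the maps $X\mapsto\Theta(X,\omega(X))$.

Suppose $X'=\Theta(X,t)\in N_r$, and let $R=R(X')$. Take a centred $(x,f)\in D(X')$ of norm $R$. By \eqref{nearaffine}, $|\lambda(\pm x)-R|\le t$. Choose states with $\f_\pm(x)=\pm\lambda(\pm x)$. Then $|f(\f_\pm)|\ge R-2t>0$, while $|f|\le2t$ at their midpoint. So $\ell(f^2)\ge R^2-4Rt$.

By compactness there is $(y,g)\in rD(X')$ with $\Delta(1,(x,f),(y,g))\le R^2/4$. Testing \eqref{Delta} on $z=(-c,-g)$ and $z=(-c,-f^2)$, with $c$ a large scalar, gives $\|f^2-g\|\le R^2/4$. By \eqref{nearaffine}, $|\ell(g)|\le2rt$. Hence $\ell(f^2)\le R^2/2+2rt$. Using $R\ge1/r$ we get
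\[
R^2/2\le4Rt+2rt\le6r^3tR^2<R^2/2,
\]
a contradiction.
\end{proof}

\subsection{Second deformation: recording a parameter}\label{second}

We now attach small direct summands to a given system, in such a way that they can be recognised afterwards. In this subsection $1\le p\le\infty$.

We use the universal C$^*$-algebra $C^*_u(X)$ of Kirchberg and Wassermann \cite[Propositions 8, 9]{KW}. It contains $X$ and is generated by it, u.c.p.\ maps from $X$ to unital C$^*$-algebras extend to $^*$-homomorphisms, and $X\subset Z$ implies $C^*_u(X)\subset C^*_u(Z)$. Its only projections are $0$ and $1$. Indeed, for a state $\f$, the maps $x\mapsto tx+(1-t)\f(x)1$ extend to a pointwise continuous path of endomorphisms from a character to the identity.

\begin{Lemma}\label{labels}
There is a closed discrete subset of $\co_p$ consisting of $\kappa_p$ distinct C$^*$-algebras $A_\alpha$ of radius $1$, each with a nontrivial projection but no nontrivial central projection. In particular, $\co_p$ has weight $\kappa_p$.
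\end{Lemma}
\begin{proof}
For finite $p$ take $M_n$, $n\ge2$, with $L(x)=\operatorname{dist}(x,\br1)$. The set $D(M_n)$ contains $n$ diagonal symmetries at mutual distance $2$. By Lemmas \ref{realise} and \ref{retract}, no subsequence converges.

For $p=\infty$ we first show that a dense subset $\mathcal D$ of $\co_\infty$ has cardinality $\mathfrak c$. This is the known property (T) argument for nonseparability (cf.\ \cite{JP}, and \cite{KL} for its application to $\dist_\infty$). Let $\Sigma\ni e$ be a finite symmetric generating set of $SL_3(\mathbb Z)$, and let $\pi_m$, $m\in\bn$, be inequivalent finite-dimensional irreducible unitary representations. For nonempty $I\subset\bn$ put $u_I=\bigoplus_{m\in I}\pi_m$. By property (T) there is $\delta>0$ such that
\[
\Bigl\|\sum_{g\in\Sigma}\overline{\pi_m(g)}\otimes u_I(g)\Bigr\|
\]
equals $|\Sigma|$ for $m\in I$ and is at most $|\Sigma|-\delta$ otherwise. Let $X_I=\gen{\{\operatorname{Re}u_I(g),\operatorname{Im}u_I(g):g\in\Sigma\}}$. Choose $Y\in\mathcal D$ close to $X_I$, and elements $y_g$ of a fixed countable dense subset of $Y$, with $\|y_g-u_I(g)\|<\delta/(2|\Sigma|)$ in a common system. The norms $\|\sum_g\overline{\pi_m(g)}\otimes y_g\|$ determine $I$. So $\mathfrak c\le|\mathcal D|\aleph_0$.

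Let $\mathcal A\subset\co_\infty$ be the set of C$^*$-algebras with the stated properties. If $K$ is a compact set of self-adjoint elements with dense span in $M_2(C^*_u(X))\supset X$, then $\gen{D(X)\cup tK}\to X$ as $t\to0$. So the rescalings of elements of $\mathcal A$ are dense in $\co_\infty$, and $\mathcal A$ has density $\mathfrak c$. Since $\mathfrak c$ has uncountable cofinality, a maximal $1/n$-separated subset of $\mathcal A$ has cardinality $\mathfrak c$ for some $n$.
\end{proof}

\begin{Lemma}\label{summand}
Let $V_j=V_j'\oplus V_j''$ be Lip-normed systems converging in $\co_p$, and suppose that the elements $e_j=(1,0)$ have bounded Lip-seminorms. Then the $V_j'$, with the quotient seminorms, have a subsequence converging in $\co_p$.
\end{Lemma}
\begin{proof}
Include the $V_j^{(p)}$ in a system $Z$ as in Lemma \ref{realise}. The sets $D(V_j)$ lie in one compact set, bounded by some $\rho$, and $e_j\in cD(V_j)$ for a constant $c$. So we may assume that $e_j$ converges. Take $j,l$ with $\|e_j-e_l\|\le\delta$ and $d_H(D(V_j),D(V_l))\le\delta$.

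For $k\le p$, regard $\f\in UCP_k(V_j')$ as a map on $V_j^{(p)}$ and extend it to $\tilde\f\in UCP_k(Z)$. Then $\|\tilde\f(1-e_l)\|\le\delta$. Fix a state $\omega$ of $V_l'$, and define $\psi\in UCP_k(V_l')$ by $\psi(w')=\tilde\f(w',\omega(w')1)$. If $v=(v',v'')\in D(V_j)$ and $w=(w',w'')\in D(V_l)$ satisfy $\|v-w\|\le\delta$, then
\[
\|\f(v')-\psi(w')\|\le\delta+\|\tilde\f(0,w''-\omega(w')1)\|\le(1+2\rho)\delta.
\]
Exchange $j$ and $l$, and glue along all the pairs so obtained. This gives $\dist_p(V_j',V_l')\le(1+2\rho)\delta$, so the subsequence is Cauchy.
\end{proof}

\begin{Prop}\label{Phi}
Let $Y$ be a complete metric space of weight at most $\kappa_p$, and let $F\subset Y$ be $F_{\sigma\delta}$. There is a continuous $\Phi:\co_p\times[0,1]\times Y\to\co_p$ such that:
\begin{itemize}
\item[$(a)$] $\dist_p(\Phi(X,t,y),X)\le t$;
\item[$(b)$] if $p\ge2$ and $t>0$, then $\Phi(X,t,y)\in\cc_p$ if and only if $y\in F$;
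\item[$(c)$] if $\Phi(X,t,y)=\Phi(X',t',y')$ with $t,t'>0$, then $y=y'$;
\item[$(d)$] if $\Phi(X_j,t_j,y_j)$ converges and $\inf_jt_j>0$, then $(y_j)$ has a convergent subsequence.
\end{itemize}
\end{Prop}
\begin{proof}
\emph{Construction.} For each $n\in\bn$ choose a locally finite family of at most $\kappa_p$ continuous functions $\psi_{n\beta}:Y\to[0,1]$, with supports of diameter at most $1/n$ and $\max_\beta\psi_{n\beta}=1$. Assign distinct algebras $A_\alpha$ from Lemma \ref{labels} to the pairs $\alpha=(n,\beta)$, and put $s_\alpha=2^{-n}\psi_{n\beta}$.

Write $F=\bigcap_n\bigcup_mF_{nm}$, with $F_{nm}$ closed and increasing in $m$. Let $g_{nm}:Y\to[0,1]$ be continuous with zero set $F_{nm}$, and put $J_n(y)=\{m:g_{nm}(y)>0\}$. Thus
\begin{equation}\label{finite}
y\in F\iff J_n(y)\text{ is finite for every }n.
\end{equation}
Let $B_n$ be a copy of $\ell^\infty(\{+,-\}\cup\bn)$, with unit $1_n$. Let $e_{nm}\in B_n$ be the indicator of $m$, and let $h_n$ equal $\pm1$ at $\pm$ and $0$ elsewhere. In $B=\prod_\alpha A_\alpha\times\prod_nB_n$ put
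\[
K(y)=\{0,1\}\cup\bigcup_\alpha s_\alpha(y)D(A_\alpha)\cup\bigcup_{n,m}2^{-n}\{1_n,\ h_n,\ 2^{-m}g_{nm}(y)e_{nm}\}.
\]
This is a compact subset of the unit ball, depending continuously on $y$. In $C^*_u(X)\oplus B$ define
\[
\Phi(X,t,y)=\bigl\langle\{(x,\f_X(x)1):x\in D(X)\}\cup\bigl(t\,\Pi(D(X))\oplus0\bigr)\cup\bigl(0\oplus tK(y)\bigr)\bigr\rangle.
\]
If $X_j\to X$ in $Z$ and $(t_j,y_j)\to(t,y)$, the generating sets converge in $C^*_u(Z)\oplus B$, by Lemma \ref{state}. So $\Phi$ is continuous. Property $(a)$ follows from \eqref{haus}.

For $t>0$ the underlying system is $V=C^*_u(X)\oplus T$. Here $T$ is the unitised $c_0$-sum of the $A_\alpha$ with $s_\alpha(y)>0$ and of the systems
\[
T_n=\overline{\rm span}\{1_n,h_n,e_{nm}:m\in J_n(y)\}.
\]
Every $f\in T_n$ satisfies
\begin{equation}\label{mean}
\lim_mf(m)=\tfrac12\bigl(f(+)+f(-)\bigr).
\end{equation}

\emph{Proof of $(b)$.} Suppose every $J_n(y)$ is finite. The coordinates $m\notin J_n(y)$ of $T_n$ are averages of the coordinates $\pm$. Deleting them is a complete order isomorphism of $V$ onto a C$^*$-algebra.

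Suppose some $J_n(y)$ is infinite and $Q(1,h_n)$ exists in $V$. It satisfies $h_n^2\le Q(1,h_n)\le1_n-e_{nm}$ for all $m\in J_n(y)$. Its component in $T_n$ is then $1$ at $\pm$ and $0$ on $J_n(y)$, contradicting \eqref{mean}. So $V$ is not $2$-order isomorphic to a C$^*$-algebra. Now apply \eqref{finite}.

\emph{Proof of $(c)$.} By a \emph{summand} we mean the range of a linear projection $P$ on $V_{sa}$ with $0\le P\le{\rm id}$. Such projections commute, because the range and kernel of each are hereditary and positively generated, hence invariant under the others. In a C$^*$-algebra they are the multiplications by central projections. Call a summand a \emph{block} if it is indecomposable and its interval $[0,P1]$ has more than two extreme points.

We claim that the blocks of $V$ are exactly the $A_\alpha$ with $s_\alpha(y)>0$. These are blocks by Lemma \ref{labels}. By commutation, any nonzero indecomposable summand lies in $C^*_u(X)$, in one of these $A_\alpha$, or in some $T_n$. In the first case it is $C^*_u(X)$, which has no nontrivial projections and so is not a block. In the second it is $A_\alpha$. In the third it is one-dimensional. This is clear if $J_n(y)$ is finite. Otherwise the summand is one of the lines $\br e_{nm}$, since by \eqref{mean} no nonzero positive element of $T_n$ vanishes on $J_n(y)$. This proves the claim.

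With the quotient seminorm, the block $A_\alpha$ is $\gen{ts_\alpha(y)D(A_\alpha)}$. A unital $p$-order isomorphism preserving the seminorms maps blocks to blocks and preserves their quotient seminorms. Rescaling the blocks to radius $1$, we recover the set $\{\alpha:s_\alpha(y)>0\}$ from the class of $\Phi(X,t,y)$. If $y,y'$ give the same set, they are within $1/n$ of each other for every $n$.

\emph{Proof of $(d)$.} Fix $n$ and choose $\alpha_j=(n,\beta_j)$ with $\psi_{n\beta_j}(y_j)=1$. The unit of the summand $A_{\alpha_j}$ has Lip-seminorm at most $2^n/t_j$. By Lemma \ref{summand}, every subsequence of $\gen{2^{-n}t_jD(A_{\alpha_j})}$ has a convergent subsequence. After rescaling, the same holds for $(A_{\alpha_j})$. By Lemma \ref{labels}, only finitely many $\alpha_j$ occur. So $\{y_j\}$ is covered by finitely many sets of diameter at most $1/n$. As $n$ is arbitrary and $Y$ is complete, $(d)$ follows.
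\end{proof}

\section{The homeomorphism type}\label{top}

It remains to show that the properties established so far determine the pair $(\co_p,\cc_p)$. We use two theorems of infinite-dimensional topology, valid for every infinite cardinal $\kappa$; see \cite{Sa} for both.
\begin{itemize}
\item \emph{Toru\'nczyk's theorem} \cite{To}. A complete metric AR of weight $\kappa$ is homeomorphic to $\ell^2(\kappa)$ if every map into it from a complete metric space of weight at most $\kappa$ can be approximated by closed embeddings.
\item \emph{$Z$-set unknotting.} For every open cover $\cu$ of $\ell^2(\kappa)$, an embedding of a $Z$-set onto a $Z$-set which is sufficiently close to the inclusion extends to a homeomorphism of $\ell^2(\kappa)$ which is $\cu$-close to the identity.
\end{itemize}

\begin{Dfn}
Let $(M,d)$ be a complete metric AR of weight $\kappa$. A pair $(M,A)$ is \emph{absorbing} if $A$ is an $F_{\sigma\delta}$ contained in a countable union of $Z$-sets, and the conclusion of Proposition \ref{Phi} holds with $M,A,d,\kappa$ in place of $\co_p,\cc_p,\dist_p,\kappa_p$.
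\end{Dfn}

\begin{Lemma}\label{hilbert}
If a complete metric AR $M$ of weight $\kappa$ admits maps $\Phi$ satisfying $(a)$, $(c)$ and $(d)$ for all complete $Y$ of weight at most $\kappa$, then $M\cong\ell^2(\kappa)$.
\end{Lemma}
\begin{proof}
Approximate $f:Y\to M$ by $g(y)=\Phi(f(y),\omega(f(y)),y)$, with $\omega:M\to(0,1]$ continuous and small. By $(c)$, $g$ is injective. Suppose $g(y_j)\to z$. If $\omega(f(y_j))\to0$ along a subsequence, then $f(y_j)\to z$ along it by $(a)$, giving $\omega(z)=0$, which is false. So $(d)$ applies, and $g$ is a closed embedding. Now use Toru\'nczyk's theorem.
\end{proof}

The next proof is the usual back-and-forth argument for absorbing sets \cite{BM,DMM}. We give it because we need pairs of arbitrary weight.

\begin{Lemma}\label{unique}
Absorbing pairs of the same weight are homeomorphic.
\end{Lemma}
\begin{proof}
We first show that an absorbing pair $(M,A)$ has the following topological property.
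\begin{itemize}
\item[$(*)$] If $B\subset Y\subset M$ are $Z$-sets and $F\subset Y$ is $F_{\sigma\delta}$ with $F\cap B=A\cap B$, then there are homeomorphisms $f$ of $M$, arbitrarily close to the identity and fixing $B$ pointwise, with $Y\cap f^{-1}(A)=F$.
\end{itemize}
Take $\Phi$ for the set $F$ in the space $Y\sqcup\{o\}$. Choose a small continuous $\omega:M\to[0,1]$ vanishing exactly on $B$, with $\omega<d(\cdot,B)$ off $B$. Put $f(y)=\Phi(y,\omega(y),y)$ for $y\in Y$. This map fixes $B$ and sends $Y\setminus B$ outside $B$. It is injective by $(c)$, and $f^{-1}(A)=F$ by $(b)$. If $f(y_j)$ converges, then $(y_j)$ has a convergent subsequence, by $(a)$ when $\liminf\omega(y_j)=0$ and by $(d)$ otherwise. So $f$ is a closed embedding.

To see that $f(Y)$ is a $Z$-set, take a map $M\to M\setminus B$ close to the identity and follow it by $z\mapsto\Phi(z,\omega'(z),o)$, with $\omega'$ like $\omega$ and as small as required. By $(a)$ and $(c)$ the composite misses $f(Y)$. Unknotting now extends $f$ to $M$, proving $(*)$.

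By Lemma \ref{hilbert} we may assume that the two pairs are $(M,A)$ and $(M,A')$, with $M=\ell^2(\kappa)$, both satisfying $(*)$. Cover $A$ and $A'$ by $Z$-sets $Z_i$ and $Z_i'$, $i\ge1$. Starting from $g_0={\rm id}$ and $B_0=\emptyset$, we construct homeomorphisms $g_i$ and increasing $Z$-sets $B_i$ such that
\[
g_{i+1}=g_i\text{ on }B_i,\qquad B_i\supset Z_i\cup g_i^{-1}(Z_i'),\qquad B_i\cap g_i^{-1}(A')=B_i\cap A.
\]
Given $g_i$ and $B_i$, put $B'=B_i\cup Z_{i+1}$. Apply $(*)$ for $A'$ to $g_i(B_i)\subset g_i(B')$ and $F=g_i(B'\cap A)$. This gives $f$ such that $g'=fg_i$ satisfies $B'\cap g'^{-1}(A')=B'\cap A$. Next apply $(*)$ for $A$ to $B'\subset Y=B'\cup g'^{-1}(Z_{i+1}')$ and $F=Y\cap g'^{-1}(A')$, obtaining $f'$. Then $g_{i+1}=g'f'^{-1}$ and $B_{i+1}=f'(Y)$ have the required properties.

Taking $f$ and $f'$ close enough to the identity, we arrange that the uniform distances from $g_{i+1}$ to $g_i$ and from $g_{i+1}^{-1}$ to $g_i^{-1}$ are at most $2^{-i}$. Then $g_i$ and $g_i^{-1}$ converge uniformly to mutually inverse continuous maps. The limit $g$ agrees with $g_i$ on $B_i$. The $B_i$ cover $A$ and the $g(B_i)$ cover $A'$, so $g(A)=A'$.
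\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
For $1\le p\le\infty$, $\co_p$ is a complete AR of weight $\kappa_p$, by Lemma \ref{retract}, Theorem \ref{AR} and Lemma \ref{labels}. Proposition \ref{Phi} and Lemma \ref{hilbert} give $\co_p\cong\ell^2(\kappa_p)$. This includes the assertion on $\co_1$.

Let $p\ge2$. Proposition \ref{Phi}, with $Y=F$ a point, shows that $\cc_p$ is dense, so $\co_p$ is its completion. The pair $(\co_p,\cc_p)$ is absorbing, by Theorem \ref{criterion} and Propositions \ref{Zset} and \ref{Phi}. By Lemma \ref{unique}, $(i)$ follows once we check that $(\co_p\times\br^\bn,\co_p\times c_0)$ is absorbing. We use the maximum of $\dist_p$ and the complete metric $\sup_\nu2^{-\nu}\min(1,|w_\nu-w_\nu'|)$.

The set $\co_p\times c_0$ is $F_{\sigma\delta}$. Given $Y$ and $F$, take $g_{nm}$ as in \eqref{finite}. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[\frac12,1]$ and to $0$ outside $[\frac14,2]$. Enumerate the functions $2^{-n}\chi(2^lg_{nm})$, $n,m\ge1$, $l\ge0$, as $\gamma_\nu$. If $J_n(y)$ is finite, only finitely many of those with index $n$ are nonzero at $y$. Otherwise infinitely many equal $2^{-n}$. So $\gamma(y)\in c_0$ if and only if $y\in F$.

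Let $\theta_\nu:[0,1]\to[0,1]$ be continuous, equal to $0$ for $t\le2^{-\nu}$ and to $1$ for $t\ge2^{1-\nu}$, and put
\[
\Psi(w,t,y)_\nu=(1-\theta_\nu(t))w_\nu+\theta_\nu(t)\gamma_\nu(y).
\]
This continuous map moves $w$ by at most $t$, and for $t>0$ it agrees with $\gamma(y)$ in all but finitely many coordinates. Hence $(\Phi(X,t,y),\Psi(w,t,y))$ satisfies $(a)$--$(d)$. The same formula with the constant $r+1$ in place of $\gamma_\nu$ shows that $\co_p\times[-r,r]^\bn$ is a $Z$-set. These sets cover $\co_p\times c_0$, and $(i)$ is proved.

For $(ii)$, the nowhere dense sets of Proposition \ref{Zset} meet the dense set $\cc_p$ in relatively nowhere dense sets. So $\cc_p$ is meagre in itself, as is each of its nonempty open subsets, and by Baire's theorem none of these is completely metrizable. Finally, let $F$ be an $F_{\sigma\delta}$ subset of the Cantor set which is not $G_{\delta\sigma}$. By Proposition \ref{Phi} $(b)$ it is a continuous preimage of $\cc_p$, so $\cc_p$ is not $G_{\delta\sigma}$.
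\end{proof}

\end{document}
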